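# Minimax Regret in Markets with Complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A profit-maximizing principal knows upper bounds on the agents' values and has no prior. She minimizes worst-case regret, the gap between the first-best surplus and her profit. For auctions of heterogeneous goods, this problem has been solved when values are additive. We solve it for arbitrary valuations: the minimax regret is $1/e$ times the largest possible surplus, and the VCG mechanism with one random reserve attains it. When a transaction needs $d$ agents, the constant becomes $d^{-1/(d-1)}$. We show that these constants add up across competing transactions, which gives exact solutions for brokered matching markets, rival projects of different sizes, and the procurement of a team. The same family of mechanisms maximizes worst-case profit when the expected surplus is known.

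## 1 Introduction

What is the best way to auction several goods when the seller has no prior and the goods may be complements or substitutes? For one buyer with a value in $[0,1]$, Bergemann and Schlag (2008) show that a random price minimizes worst-case regret, and that the regret is $1/e$. Koçyiğit et al. (2024) and Zhang (2022b) extend this to many goods and many bidders with additive values, by auctioning each good separately. However, values for spectrum licenses, landing slots and parcels of land are not additive. Separate auctions are then no longer truthful, and to our knowledge the minimax regret was unknown.

In this paper we answer the question for arbitrary valuations. We also allow a second kind of complementarity, in which a transaction needs several agents at once. We call a transaction a *deal*. The principal chooses a feasible set of deals through a dominant-strategy incentive compatible (DSIC) and ex-post individually rational (EPIR) mechanism. She knows a cap $\bar s_j$ on the surplus of each deal $j$ and the number $d_j$ of agents it needs. Nature then picks any joint distribution of values. We solve the game between the principal and Nature by exhibiting saddle points.

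Our main results share one formula. Let $\rho(1)=1/e$ and $\rho(d)=d^{-1/(d-1)}$ for $d\ge2$. The minimax regret is
$$\max_{F\text{ feasible}}\ \sum_{j\in F}\rho(d_j)\,\bar s_j .$$
We prove it in four cases. Below, $\bar W$ is the largest possible total surplus.

| Case | Leading example | Minimax regret |
|---|---|---|
| (I) Every deal needs one agent | Combinatorial auction | $\bar W/e$ |
| (II) Every deal needs $d$ agents | Broker in an assignment market ($d=2$) | $\rho(d)\bar W$ |
| (III) Deals sharing an agent have equal size | Rival development projects | $\max_F\sum_{j\in F}\rho(d_j)\bar s_j$ |
| (IV) At most one deal is made | Buying a path in a network | $\max_j\rho(d_j)\bar s_j$ |

Thus complementarities among goods cost the seller nothing: her regret is the same as in the additive problem with the same $\bar W$. In Case (I), she could do no better with a Bayesian mechanism, even if she knew that the bidders are independent. Complementarities among agents are costly, since $\rho(d)$ increases to $1$.

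The intuition is as follows. The principal draws one number $\omega$ uniformly from $[0,1]$. She attaches to every deal a fee that increases with $\omega$, and runs a weighted VCG mechanism on the surpluses net of fees. Each participant keeps at most the net surplus of her own deal. We choose the fees and weights so that the resulting lower bound on profit equals the rate at which the mechanism's objective falls with $\omega$. Averaging over $\omega$ then recovers the objective at $\omega=0$, however the deals conflict and however often the allocation changes. Nature, for its part, shuts down competition between deals. It draws values so that the virtual surplus of a deal vanishes unless all of its participants have their highest values.

In addition, we treat a principal who knows the expected surplus and maximizes worst-case profit, and we find the best deterministic mechanism for hiring a team.

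Section 2 reviews the literature and Section 3 sets up the model. Section 4 develops one bound for each player. Section 5 treats deals of equal size and Section 6 deals of unequal size. Section 7 contains the extensions and Section 8 concludes. Appendix A derives the fees and the worst-case distribution. Appendices B and C contain the proofs.

## 2 Literature Review

The closest papers study minimax regret with known bounds. Bergemann and Schlag (2008) treat one buyer and one good. Koçyiğit et al. (2022) treat one additive buyer, and Koçyiğit et al. (2024) and Zhang (2022b) treat many additive bidders. Anunrojwong et al. (2025, 2026) solve the single-item problem with i.i.d. values, and Anunrojwong (2026) the problem with identical units. We take the notion of $\lambda$-regret from Anunrojwong et al. (2026).

A second group of papers assumes that some expectations are known. Carrasco et al. (2018) consider one buyer. Bachrach et al. (2026) consider one item with a known expected highest value, and show that a dominant-strategy auction achieves the best Bayesian guarantee. Section 7.1 extends their result for correlated values to all combinatorial auctions. Zhang (2021) considers one bilateral trade. Zhang (2022a) considers one public good, and our solution for a single isolated deal is his. Up to a change of variables, the distribution in Lemma 2 and the distribution of our fee are those of his $N$-agent theorem. Our contribution is to solve markets in which many deals compete and types are multidimensional.

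Finally, our mechanisms are lotteries over the affine maximizers of Roberts (1979). Likhodedov and Sandholm (2005) use randomized affine maximizers to obtain logarithmic revenue approximations. Balcan et al. (2008) obtain such approximations by integrating a buyer's demand over a random uniform price, and our argument for Case (I) is an exact version of that idea. Archer and Tardos (2007), Karlin et al. (2005) and Cary et al. (2008) study the purchase of a team under multiplicative benchmarks.

## 3 Model

There are a finite set $I$ of risk-neutral agents with quasilinear utility and a finite set $J$ of deals. Deal $j$ needs a nonempty *team* $T_j\subseteq I$ of *size* $d_j=|T_j|$, and gives the principal a known benefit $b_j$. Every agent belongs to some team.

A family $\mathcal F$ of subsets of $J$ lists the feasible outcomes. It contains every singleton and is closed under taking subsets. Deals in the same feasible set have disjoint teams.

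Agent $i$ privately knows her type $v_i=(v_{ij})_{j:\,i\in T_j}$, which lies in a Borel set $\Theta_i$. A cost is a negative value. Let $v_i(F)=v_{ij}$ if $i\in T_j$ for some $j\in F$, and $v_i(F)=0$ otherwise. The surplus of deal $j$ is
$$s_j(v)=b_j+\sum_{i\in T_j}v_{ij}.$$
The principal knows caps $\bar s_j\ge0$ such that $s_j(v)\le\bar s_j$ on $\Theta=\prod_i\Theta_i$. We write
$$W(v)=\max_{F\in\mathcal F}\sum_{j\in F}s_j(v),\qquad \bar W=\max_{F\in\mathcal F}\sum_{j\in F}\bar s_j,$$
and assume $\bar W>0$.

**Example 1 (Combinatorial auction).** There is a finite set of goods. A deal $(i,S)$ gives the nonempty bundle $S$ to bidder $i$. Its team is $\{i\}$ and its benefit is $0$. Feasibility may require disjoint bundles, or impose any other constraint closed under taking subsets.

The seller knows a nondecreasing set function $\bar v_i$ with $\bar v_i(\emptyset)=0$, and the cap of $(i,S)$ is $\bar v_i(S)$. The type space $\Theta_i$ is any Borel set of valuations $0\le v_i\le\bar v_i$ that contains $S\mapsto y\,\bar v_i(S\cap B)$ for all $y\in[0,1]$ and all bundles $B$. The set of all valuations below $\bar v_i$ qualifies. So does the set of additive, unit-demand, submodular or subadditive ones, if $\bar v_i$ lies in that class.

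**Example 2 (Brokerage).** Deal $j$ joins one buyer with $d_j-1$ suppliers, and $b_j=0$. A buyer has a separate value in $[0,\bar s_j]$ for each of her deals $j$. Each supplier has one cost in $[0,C]$, where $C\ge\max_j\bar s_j$. With $d_j=2$, this includes the assignment market of Shapley and Shubik (1971).

**Example 3 (Procurement).** Every agent is a supplier with one cost in $[0,C]$, and $\bar s_j=b_j\in(0,C]$. We consider two versions.

- (a) The teams are pairwise disjoint and $\mathcal F$ is arbitrary. The deals are rival projects that compete for a site or a permit.
- (b) At most one deal is made, and no deal's team contains that of another. For instance, the teams are the simple paths between two nodes of a network, with one supplier per edge.

A mechanism $M=(q,t)$ consists of Borel maps assigning to each report profile $v$ a lottery $q(v)$ over $\mathcal F$ and payments $t_i(v)$. Let $u_i(v)=\mathbb E_{F\sim q(v)}[v_i(F)]-t_i(v)$. We require
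$$u_i(v)\ge \mathbb E_{F\sim q(v_i',v_{-i})}[v_i(F)]-t_i(v_i',v_{-i})\quad\forall i,v,v_i', \tag{DSIC}$$
$$u_i(v)\ge0\quad\forall i,v. \tag{EPIR}$$
The principal's profit is her benefit plus the payments, or equivalently
$$P_M(v)=\mathbb E_{F\sim q(v)}\Big[\sum_{j\in F}s_j(v)\Big]-\sum_i u_i(v). \tag{1}$$

For $\lambda>0$ and a distribution $\pi$ on $\Theta$, the *$\lambda$-regret* is
$$R_\lambda(M,\pi)=\mathbb E_\pi[\lambda W-P_M].$$
Ordinary regret is the case $\lambda=1$. The other values are needed in Section 7.1. The principal solves $\inf_M\sup_\pi R_\lambda(M,\pi)$.

A pair $(M^*,\pi^*)$ is a *saddle point* if
$$R_\lambda(M^*,\pi)\le R_\lambda(M^*,\pi^*)\le R_\lambda(M,\pi^*)\quad\text{for all }M,\pi.$$
In that case $M^*$ solves her problem, and the middle term is the minimax $\lambda$-regret.

Our answers are expressed through
$$\rho_\lambda(1)=e^{-1/\lambda},\qquad \rho_\lambda(d)=\Big(\frac{\lambda}{\lambda+d-1}\Big)^{\frac1{d-1}}\ \ (d\ge2),\qquad \Delta_\lambda=\max_{F\in\mathcal F}\sum_{j\in F}\rho_\lambda(d_j)\bar s_j .$$
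Note that $\rho_1(d)=\rho(d)$.

## 4 Preliminary Analysis

We begin with the principal. Fix fees $r_j$ and weights $m_j>0$ such that deals sharing an agent have the same weight. Let $m_i$ be the weight of agent $i$'s deals. The *VCG mechanism with fees $r$ and weights $m$* selects a set $F\in\mathcal F$ that maximizes the score
$$\sum_{j\in F}m_j\big(s_j(v)-r_j\big),$$
breaking ties in a fixed order. Let $\Psi$ be the maximal score, and $\Psi_{-i}$ the maximal score among feasible sets that do not involve $i$. Agent $i$ pays $v_i(F)-(\Psi-\Psi_{-i})/m_i$.

**Proposition 1.** *This mechanism is DSIC and EPIR. Every selected deal has $s_j\ge r_j$, and the profit is at least*
$$\sum_{j\in F}\big[s_j-d_j(s_j-r_j)\big].$$

We will randomize the fees and weights along the following schedules. For $\omega\in[0,1]$, let
$$m_d(\omega)=\lambda+(d-1)\omega,\qquad \varphi_d(\omega)=\exp\Big(-\int_\omega^1\frac{d\tau}{m_d(\tau)}\Big).$$
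Then $\varphi_d(0)=\rho_\lambda(d)$, $\varphi_d(1)=1$ and $\varphi_d'=\varphi_d/m_d$. Hence, for any constants $s$ and $c$, the fee $r(\omega)=c\,\varphi_d(\omega)$ satisfies
$$-\frac{d}{d\omega}\Big[m_d(\omega)\big(s-r(\omega)\big)\Big]=s-d\,\big(s-r(\omega)\big). \tag{2}$$
The right side is the term that appears in Proposition 1.

We now turn to Nature. The caps are useful for a lower bound only if Nature can reach them while suppressing the other deals.

**Definition 1.** The market is *rich* if the following can be done for every $F\in\mathcal F$. Each agent $i$ in a team $T_j$, $j\in F$, is given a continuous family of types $v_i[a_i]\in\Theta_i$, indexed by a *shortfall* $a_i\in[0,1]$. Every other agent is given a fixed type. Write $y_j=1-\sum_{i\in T_j}a_i$. There are numbers $x_j(E)\in[0,1]$, for $j\in F$ and $E\in\mathcal F$, such that:

- **(R1)** Whenever all $y_j\ge0$, we have $s_j(v)=\bar s_jy_j$ for $j\in F$, and
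$$\sum_{k\in E}s_k(v)\le\sum_{j\in F}x_j(E)\,\bar s_jy_j\quad\text{for all }E\in\mathcal F.$$
- **(R2)** For all $j\in F$, $i\in T_j$, $E\in\mathcal F$ and $a<a'$,
$$v_i[a](E)-v_i[a'](E)\ge(a'-a)\,\bar s_j\,x_j(E).$$

One may read $x_j(E)$ as the fraction of deal $j$ that the outcome $E$ delivers.

**Lemma 1.** *The markets in Examples 1, 2 and 3 are rich.*

For $d\ge1$ and $\rho\in(0,1)$, define a measure $Q_{d,\rho}$ on $\{a\in\mathbb R_+^d:\ y\ge\rho\}$, where $y=1-\sum_ia_i$. For each $A\subseteq\{1,\dots,d\}$, consider the face on which exactly the coordinates in $A$ are positive. On it, $Q_{d,\rho}$ has the $|A|$-dimensional density
$$f_A(a)=\frac{|A|!\,\rho^d}{y^{|A|+1}}.$$
For $A=\emptyset$, this means an atom of size $\rho^d$ at $a=0$.

**Lemma 2.** *$Q_{d,\rho}$ is a probability measure, and $Q_{d,\rho}(y\ge z)=(\rho/z)^d$ for $z\in[\rho,1]$. For every bounded Borel function $x$,*
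$$\mathbb E\Big[y\,x(a)-\sum_{i=1}^d\int_{a_i}^{a_i+y-\rho}x(\tau,a_{-i})\,d\tau\Big]=\rho^d\,x(0). \tag{3}$$

In a rich market, let $\pi_{F,\lambda}$ be the following distribution of types. The shortfalls of each team $T_j$, $j\in F$, are drawn from $Q_{d_j,\rho_\lambda(d_j)}$, independently across teams, and types are assigned as in Definition 1.

**Proposition 2.** *In a rich market, every DSIC and EPIR mechanism $M$ satisfies*
$$R_\lambda(M,\pi_{F,\lambda})\ge\lambda\sum_{j\in F}\rho_\lambda(d_j)\bar s_j.$$
*If every deal in $F$ has size one, the bound also holds for every mechanism that is Bayesian incentive compatible and interim individually rational under $\pi_{F,\lambda}$.*

## 5 Deals of Equal Size

### 5.1 Case (I): Combinatorial Auctions

Consider Example 1.

**Minimax Mechanism (I).** Draw $\theta\in[e^{-1/\lambda},1]$ with density $\lambda/\theta$. Run the VCG mechanism with unit weights, in which giving bundle $S$ to bidder $i$ carries the reserve $\theta\,\bar v_i(S)$.

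**Worst-Case Distribution (I).** Take a feasible allocation $(B_i)$ with $\sum_i\bar v_i(B_i)=\bar W$. Bidder $i$ has the valuation $S\mapsto y_i\,\bar v_i(S\cap B_i)$. The $y_i$ are independent, and $\Pr(y_i\ge z)=e^{-1/\lambda}/z$ for $z\in[e^{-1/\lambda},1]$.

**Theorem 1.** *In every combinatorial auction, Minimax Mechanism (I) and Worst-Case Distribution (I) are a saddle point. The minimax $\lambda$-regret is $\lambda e^{-1/\lambda}\bar W$, so the minimax regret is $\bar W/e$. No Bayesian mechanism has a lower $\lambda$-regret against Worst-Case Distribution (I).*

**Remark 1.** If $\bar v_i(S)=\sum_{g\in S}\bar v_{ig}$ and bundles must be disjoint, the regret is $\sum_g\max_i\bar v_{ig}/e$. This is the known value for additive bidders. The seller therefore loses nothing when the bidders may have any valuations below the same bounds. If every $\bar v_{ig}$ equals $1$, the reserve is one random price per good.

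Here is why the mechanism works, for $\lambda=1$. Let $\Psi(\theta)$ be the maximal surplus net of reserves. Every winner pays at least her reserve. By the envelope theorem, the reserves on the allocated bundles sum to $-\theta\Psi'(\theta)$. The density $1/\theta$ cancels the factor $\theta$, so expected revenue is at least
$$\Psi(1/e)-\Psi(1)=\Psi(1/e)\ge W-\bar W/e.$$
The argument never divides a bundle's value among its goods, which is why additivity is not needed.

### 5.2 Case (II): Matching Markets

Suppose now that every deal has size $d\ge2$.

**Minimax Mechanism (II).** Draw $\omega$ uniformly from $[0,1]$. Run the VCG mechanism with unit weights and fees
$$r_j=\bar s_j\Big(\frac{\lambda+(d-1)\omega}{\lambda+d-1}\Big)^{\frac1{d-1}}.$$

**Worst-Case Distribution (II).** Take $\pi_{F,\lambda}$, where $F$ attains $\bar W$.

**Theorem 2.** *In a rich market whose deals all have size $d\ge2$, Minimax Mechanism (II) and Worst-Case Distribution (II) are a saddle point. The minimax $\lambda$-regret is $\lambda\rho_\lambda(d)\bar W$.*

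In an assignment market with $\lambda=1$, the broker draws one fee rate uniformly from $[1/2,1]$, and her regret is $\bar W/2$. For a given fee she may lose money, because the buyer and the seller can each keep the whole net surplus. High fees make up for these losses on average. In the worst case, the shortfalls are dependent within each matched pair and independent across pairs.

## 6 Deals of Unequal Size

### 6.1 Case (III): Rival Projects

Suppose that any two deals that share an agent have the same size. This covers Example 3(a), and also markets in which individual bidders compete with teams.

**Minimax Mechanism (III).** Draw $\omega$ uniformly from $[0,1]$. Run the VCG mechanism with fees $r_j=\bar s_j\varphi_{d_j}(\omega)$ and weights $m_j=\lambda+(d_j-1)\omega$.

**Worst-Case Distribution (III).** Take $\pi_{F,\lambda}$, where $F$ attains $\Delta_\lambda$.

**Theorem 3.** *In a rich market in which deals sharing an agent have equal size, Minimax Mechanism (III) and Worst-Case Distribution (III) are a saddle point. The minimax $\lambda$-regret is $\lambda\Delta_\lambda$.*

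The weights favor large teams, and increasingly so as the fees rise. To see their role, note that by (2) the profit from a deal is at least the rate at which its *weighted* net surplus falls. With unit weights, the mechanism could switch from a large team to a small one as $\omega$ rises. The weighted net surplus would then drop at the switch, and no profit would be credited for the drop. Maximizing the weighted score makes it continuous in $\omega$.

### 6.2 Case (IV): Hiring One Team

Suppose that every feasible set contains at most one deal. Teams may now overlap and differ in size, and an agent may value each of her deals differently. The weights of Case (III) need not be admissible, so we adjust the fees instead.

**Minimax Mechanism (IV).** Draw $\omega$ uniformly from $[0,1]$. Run the VCG mechanism with unit weights and fees
$$r_j=\Delta_\lambda\,\varphi_{d_j}(\omega)/\rho_\lambda(d_j).$$

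**Worst-Case Distribution (IV).** Take $\pi_{\{j\},\lambda}$, where $j$ maximizes $\rho_\lambda(d_j)\bar s_j$.

**Theorem 4.** *In a rich market in which at most one deal is made, Minimax Mechanism (IV) and Worst-Case Distribution (IV) are a saddle point. The minimax $\lambda$-regret is $\lambda\max_j\rho_\lambda(d_j)\bar s_j$.*

All fees start from the common level $\Delta_\lambda$, and those of small teams rise faster. As $\omega$ increases, the mechanism therefore switches only from smaller to larger teams. Such switches raise the weighted net surplus, so they can only help.

**Remark 2.** Suppose a path between two nodes is worth $b\le C$, and the longest simple path has $L$ edges. Since $\rho(d)$ is increasing, the minimax regret is $b\,\rho(L)$. It does not otherwise depend on the network.

## 7 Discussions

### 7.1 Known expected surplus

Suppose the principal knows that $\mathbb E_\pi[W]=\mu$, where $0<\mu<\bar W$. She maximizes her lowest expected profit over all such $\pi$.

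**Theorem 5.** *In Cases (I)–(IV), the maxmin profit is*
$$\max_{\lambda>0}\lambda(\mu-\Delta_\lambda).$$
*It is attained by the corresponding Minimax Mechanism at a maximizing $\lambda$. If all deals have size $d$, it equals $\rho^d\bar W$, where $\rho\in(0,1)$ solves*
$$\rho+\int_\rho^1(\rho/z)^d\,dz=\mu/\bar W.$$

For combinatorial auctions, the guarantee is $\rho\bar W$ with $\rho(1-\ln\rho)=\mu/\bar W$. By Theorem 1, there is an independent distribution with expected surplus $\mu$ under which no Bayesian mechanism earns more.

### 7.2 Deterministic mechanisms

When one team is hired, we can measure exactly what randomization is worth.

**Theorem 6.** *In Example 3(b), the minimax regret among deterministic DSIC and EPIR mechanisms is*
$$\max_j \frac{d_j}{d_j+1}\,b_j.$$
*It is attained by the VCG mechanism with unit weights and fees $r_j=b_jd_j/(d_j+1)$.*

For teams of one, two and three suppliers, randomization lowers the constant from $1/2$, $2/3$ and $3/4$ to $1/e$, $1/2$ and $1/\sqrt3$, respectively.

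### 7.3 Other markets

Our cases leave out markets in which several deals can be made and some agent belongs to teams of different sizes. For these we only have bounds. Call two deals *connected* if a chain of deals, each sharing an agent with the next, joins them. Let $D_j$ be the largest size of a deal connected to $j$, including $j$ itself.

**Proposition 3.** *In every rich market, the minimax regret lies between*
$$\max_F\sum_{j\in F}\rho(d_j)\bar s_j\qquad\text{and}\qquad\max_F\sum_{j\in F}\rho(D_j)\bar s_j.$$

## 8 Concluding Remarks

We have determined the minimax regret of combinatorial auctions with arbitrary valuations, and of three classes of markets in which deals need several agents. In each case a lottery over VCG mechanisms with fees is optimal. We do not know whether the lower bound in Proposition 3 is tight in every rich market. It would also be useful to allow positive lower bounds on values, which prevent Nature from shutting down competition.

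## Appendix A

### A.1 Characterization of the fees

This subsection explains where the schedules come from; the proofs use only (2).

Take one deal of size $d$ with cap $1$, and a random fee with distribution function $H$. At surplus $s$, the deal is made with probability $H(s)$, and each agent keeps $\int_0^sH$. Profit is therefore $sH(s)-d\int_0^sH$. Nature is indifferent across surplus levels when this has slope $\lambda$, that is, when
$$sH'(s)=\lambda+(d-1)H(s).$$
Writing $\omega=H(r)$ gives $dr/d\omega=r/m_d(\omega)$. With the condition $r=1$ at $\omega=1$, the solution is $r=\varphi_d(\omega)$.

### A.2 Characterization of the worst-case distribution (proof of Lemma 2)

Let $|A|=k\ge1$ and $z\in[\rho,1]$. The mass that face $A$ gives to $\{y\ge z\}$ is
$$k!\,\rho^d\int_0^{1-z}\frac{t^{k-1}}{(k-1)!\,(1-t)^{k+1}}\,dt=\rho^d\Big(\frac{1-z}{z}\Big)^k.$$
The last expression is also correct for $k=0$. Summing over $A$ with the binomial theorem gives $(\rho/z)^d$. At $z=\rho$ this equals $1$.

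To prove (3), apply Fubini's theorem to the $i$-th integral. Its expectation is the integral of $x$ over the faces $A\ni i$. The weight at a point $a$ is the mass of the points that differ from $a$ only by a smaller $i$-th coordinate. With $k=|A|$, this weight is
$$f_{A\setminus\{i\}}(0,a_{-i})+\int_0^{a_i}f_A(\tau,a_{-i})\,d\tau
=(k-1)!\,\rho^d\Big[\frac1{(y+a_i)^k}+\frac1{y^k}-\frac1{(y+a_i)^k}\Big]=\frac{(k-1)!\,\rho^d}{y^k}.$$
The sum over the $k$ indices $i\in A$ is $y\,f_A(a)$. It cancels the term $y\,x(a)$ on every face with $A\neq\emptyset$. Only the atom remains, and it contributes $\rho^dx(0)$. ∎

## Appendix B

### B.1 Proof of Proposition 1

The score of a set $E$ is $m_iv_i(E)$ plus terms that do not depend on $v_i$. Also, $\Psi_{-i}$ does not depend on $v_i$. Suppose $i$'s report leads to the set $E$. Her payoff is then the score of $E$ at her true type, minus $\Psi_{-i}$, divided by $m_i$. A truthful report maximizes this, and gives $u_i=(\Psi-\Psi_{-i})/m_i\ge0$.

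Let $F$ be the selected set. If $F$ does not involve $i$, then $u_i=0$. If $i\in T_j$ with $j\in F$, then $F\setminus\{j\}$ is feasible and does not involve $i$. Hence $\Psi_{-i}\ge\Psi-m_j(s_j-r_j)$, so
$$0\le u_i\le s_j-r_j.$$
Substituting into (1) proves the profit bound. ∎

### B.2 Proof of Lemma 1

Fix $F\in\mathcal F$.

*Example 1.* For $j=(i,B)\in F$, let $v_i[a]$ be the valuation $S\mapsto(1-a)\bar v_i(S\cap B)$. The other bidders have the zero valuation. Let $x_j(E)=\bar v_i(S\cap B)/\bar v_i(B)$, where $S$ is $i$'s bundle in $E$, possibly empty. Set $x_j=0$ if $\bar v_i(B)=0$. Then (R1) and (R2) hold with equality.

*Example 2.* For $j\in F$, the buyer values $j$ at $(1-a_i)\bar s_j$, and each supplier in $T_j$ has cost $a_i\bar s_j$. All other values and costs are zero.

*Example 3.* For $j\in F$, each supplier in $T_j$ has cost $a_i\bar s_j$. All other suppliers have cost $C$. In both versions, every deal outside $F$ has a supplier of cost $C$.

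In Examples 2 and 3, let $x_j(E)=\mathbf 1\{j\in E\}$. Each deal $j\in F$ has surplus $\bar s_jy_j$, and every other deal has nonpositive surplus. This gives (R1). The left side of (R2) is always nonnegative, and it equals $(a'-a)\bar s_j$ when $j\in E$. This gives (R2). ∎

### B.3 Proof of Proposition 2

Write $\rho_j=\rho_\lambda(d_j)$. Let $X_j(a)\in[0,1]$ be the expectation of $x_j(E)$ under the mechanism's lottery at the shortfall profile $a$.

Fix $j\in F$, an agent $i\in T_j$ and the other agents' shortfalls. View $u_i$ and $X_j$ as functions of $a_i$. For $a<a'$, (DSIC) and (R2) give
$$u_i(a)\ge u_i(a')+(a'-a)\,\bar s_j\,X_j(a').$$
So $u_i$ is nonincreasing, and $-u_i'\ge\bar s_jX_j$ almost everywhere. A nonincreasing function falls by at least the integral of minus its derivative. Together with (EPIR), this gives
$$u_i\ge\bar s_j\int_{a_i}^{a_i+y_j-\rho_j}X_j(\tau,a_{-i})\,d\tau \tag{4}$$
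on the support of $\pi_{F,\lambda}$. The agents outside these teams have $u_i\ge0$. By (1) and (R1),
$$P_M\le\sum_{j\in F}\bar s_j\Big[y_jX_j(a)-\sum_{i\in T_j}\int_{a_i}^{a_i+y_j-\rho_j}X_j(\tau,a_{-i})\,d\tau\Big].$$
For each $j$, condition on the other teams and apply (3). Since $X_j\le1$,
$$\mathbb E[P_M]\le\sum_{j\in F}\bar s_j\rho_j^{d_j}=\sum_{j\in F}\bar s_j\rho_j\frac{\lambda}{\lambda+d_j-1}. \tag{5}$$

By (R1), $W=\sum_{j\in F}\bar s_jy_j$ on the support. Lemma 2 then gives
$$\mathbb E[W]=\sum_{j\in F}\bar s_j\Big(\rho_j+\int_{\rho_j}^1(\rho_j/z)^{d_j}dz\Big)=\sum_{j\in F}\bar s_j\rho_j\frac{\lambda+d_j}{\lambda+d_j-1}. \tag{6}$$
Multiplying (6) by $\lambda$ and subtracting (5) proves the bound.

If every deal in $F$ has size one, the shortfalls are independent across agents. Bayesian incentive compatibility and interim individual rationality then give (4) for the interim expectations of $u_i$ and $X_j$, on $[0,1-\rho_j]$. The other agents have nonnegative expected utility. Only these expectations enter (5), so the bound still holds. ∎

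### B.4 Proof of Theorem 3

The weights are admissible because deals sharing an agent have the same size. By Proposition 1, the mechanism is DSIC and EPIR for each $\omega$, hence also on average.

Fix $v$. Let $\sigma_E(\omega)$ be the score of $E\in\mathcal F$, and let $\Psi(\omega)=\max_E\sigma_E(\omega)$. As the maximum of finitely many continuously differentiable functions, $\Psi$ is Lipschitz.

Take $\omega\in(0,1)$ at which $\Psi$ is differentiable, and let $F$ be the selected set. The nonnegative function $\Psi-\sigma_F$ vanishes at $\omega$, so $\Psi'(\omega)=\sigma_F'(\omega)$. By Proposition 1 and (2), the profit at $\omega$ is at least $-\sigma_F'(\omega)=-\Psi'(\omega)$. Integrating over $\omega$,
$$P_M(v)\ge\Psi(0)-\Psi(1).$$

At $\omega=1$ the fees equal the caps, so $\Psi(1)=0$. At $\omega=0$ every weight equals $\lambda$. Evaluating the score at a set that attains $W(v)$ gives
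$$\Psi(0)=\lambda\max_{E\in\mathcal F}\sum_{j\in E}\big(s_j(v)-\rho_\lambda(d_j)\bar s_j\big)\ge\lambda\big(W(v)-\Delta_\lambda\big).$$
Thus $R_\lambda(M,\pi)\le\lambda\Delta_\lambda$ for every $\pi$. By Proposition 2, every mechanism has $\lambda$-regret at least $\lambda\Delta_\lambda$ against Worst-Case Distribution (III). The two bounds give the saddle point. ∎

### B.5 Proofs of Theorems 1 and 2

If all deals have size $d$, the weights in Minimax Mechanism (III) are equal to one another. A common weight affects neither the allocation nor the payments, so it can be replaced by $1$. Also $\Delta_\lambda=\rho_\lambda(d)\bar W$. For $d\ge2$, Theorem 3 therefore gives Theorem 2.

For $d=1$, the variable $\theta=\varphi_1(\omega)=e^{(\omega-1)/\lambda}$ has density $\lambda/\theta$ on $[e^{-1/\lambda},1]$. Example 1 is rich by Lemma 1, and $\pi_{F,\lambda}$ is Worst-Case Distribution (I) by Lemma 2. Theorem 3 gives the saddle point, and Proposition 2 gives the Bayesian statement. ∎

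### B.6 Proof of Theorem 4

The mechanism is DSIC and EPIR by Proposition 1. Fix $v$. A deal of size $d$ has the fee
$$r_d(\omega)=\Delta_\lambda\exp\Big(\int_0^\omega\frac{d\tau}{m_d(\tau)}\Big).$$
This fee is strictly increasing, and $r_{d_j}(1)=\Delta_\lambda/\rho_\lambda(d_j)\ge\bar s_j$. For each size $d$ that occurs, define
$$n_d(\omega)=\max_{j:\,d_j=d}s_j(v)-r_d(\omega),\qquad N(\omega)=\max\Big\{0,\max_dn_d(\omega)\Big\}.$$
Then $N$ is continuous and $N(1)=0$. Let $\bar\omega$ be its first zero. For $\omega>\bar\omega$, no deal is made and the profit is zero.

Suppose $\bar\omega>0$. If $d<d'$ and $\omega>0$, then $m_d<m_{d'}$ and $r_d>r_{d'}$. Hence $r_d'=r_d/m_d>r_{d'}'$, so $n_{d'}-n_d$ is strictly increasing. It follows that the size of the selected deal is nondecreasing on $(0,\bar\omega)$.

So there are points $0=\omega_0<\dots<\omega_K=\bar\omega$ and sizes $d(1)<\dots<d(K)$ such that a deal of size $d(k)$ is selected on $(\omega_{k-1},\omega_k)$. On the closure of that interval, $N=n_{d(k)}$. By Proposition 1 and (2),
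$$\begin{aligned}
P_M(v)&\ge\sum_{k=1}^K\Big[m_{d(k)}(\omega_{k-1})N(\omega_{k-1})-m_{d(k)}(\omega_k)N(\omega_k)\Big]\\
&=\lambda N(0)+\sum_{k=1}^{K-1}\big(d(k+1)-d(k)\big)\,\omega_kN(\omega_k)\ \ge\ \lambda N(0).
\end{aligned}$$
The bound $P_M(v)\ge\lambda N(0)$ is trivial if $\bar\omega=0$.

All fees equal $\Delta_\lambda$ at $\omega=0$, so $N(0)\ge W(v)-\Delta_\lambda$. The $\lambda$-regret is thus at most $\lambda\Delta_\lambda$ at every profile. Proposition 2 gives the matching lower bound. ∎

## Appendix C

### C.1 Proof of Theorem 5

By Theorems 1–4, the Minimax Mechanism with parameter $\lambda$ guarantees $h(\lambda)=\lambda(\mu-\Delta_\lambda)$.

As $\lambda\to0$, we have $\Delta_\lambda\to0$, so $h$ is positive near $0$ and tends to $0$. As $\lambda\to\infty$, we have $\Delta_\lambda\to\bar W>\mu$, so $h\to-\infty$. Being continuous, $h$ has a maximizer $\lambda^*\in(0,\infty)$.

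Let $g_F(\lambda)=\lambda\sum_{j\in F}\rho_\lambda(d_j)\bar s_j$, so that $h(\lambda)=\lambda\mu-\max_Fg_F(\lambda)$. Direct differentiation gives
$$\frac{d}{d\lambda}\big[\lambda\rho_\lambda(d)\big]=\rho_\lambda(d)\frac{\lambda+d}{\lambda+d-1}.$$
By (6), $g_F'(\lambda)$ is therefore the expected surplus under $\pi_{F,\lambda}$.

Now consider the one-sided derivatives of $h$ at $\lambda^*$. They show that there are sets $F^-$ and $F^+$, both attaining $\Delta_{\lambda^*}$, with
$$g_{F^-}'(\lambda^*)\le\mu\le g_{F^+}'(\lambda^*).$$
Some mixture $\pi^*$ of $\pi_{F^-,\lambda^*}$ and $\pi_{F^+,\lambda^*}$ thus has expected surplus $\mu$. Applying Proposition 2 to each component shows that no mechanism earns more than $\lambda^*\mu-\lambda^*\Delta_{\lambda^*}=h(\lambda^*)$ under $\pi^*$.

If all deals have size $d$, we may take $F^-=F^+$ to be any set attaining $\bar W$. Put $\rho=\rho_{\lambda^*}(d)$. Then (6) is the stated equation for $\rho$, and (5) gives the value $\rho^d\bar W$. The solution $\rho$ is unique because the left side of the equation is strictly increasing on $(0,1)$. ∎

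### C.2 Proof of Theorem 6

*Upper bound.* Suppose deal $j$ is selected, with net surplus $n=s_j-r_j$. Then $0\le n\le b_j/(d_j+1)$, so $d_jn\le r_j$. By Proposition 1, the profit is at least $r_j-(d_j-1)n\ge n$. Whether or not a deal is selected, the profit is therefore at least $\max\{0,\max_k(s_k-r_k)\}$. This is at least $W-\max_kr_k$.

*Lower bound.* Fix a deterministic mechanism with regret at most $R$ at every profile, and fix a deal $j$. Give cost $C$ to all suppliers outside $T_j$. Every other deal then has nonpositive surplus, so the profit is nonpositive whenever $j$ is not selected.

Let $v^0$ be the profile at which all members of $T_j$ have cost $0$. If $j$ is not selected at $v^0$, then $R\ge b_j$ and we are done.

Otherwise, for $i\in T_j$, let $\alpha_i$ be the supremum of the costs in $[0,b_j]$ at which $j$ is selected, holding the other costs as in $v^0$. By (DSIC) and (EPIR), $u_i(v^0)\ge\alpha_i$. Hence $R\ge\sum_{i\in T_j}\alpha_i$.

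Letting $i$'s cost decrease to $\alpha_i$ from above shows that $R\ge b_j-\alpha_i$; this is trivial if $\alpha_i=b_j$. Adding these $d_j+1$ inequalities gives $(d_j+1)R\ge d_jb_j$. ∎

### C.3 Proof of Proposition 3

The lower bound is Proposition 2 with $\lambda=1$.

For the upper bound, run Minimax Mechanism (III) with $D_j$ in place of $d_j$. The weights are admissible because deals sharing an agent are connected. Since $d_j\le D_j$ and selected deals have $s_j\ge r_j$, Proposition 1 bounds the profit below by $\sum_{j\in F}[s_j-D_j(s_j-r_j)]$. The argument of Appendix B.4 now applies with $D_j$ throughout. ∎
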